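\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Almost sure convergence of ergodic-martingale paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Using level-crossing approximations of left-point sums, we show that the iterated sum of two martingales in commuting filtrations has finite $\rho$-variation for every $\rho>1$. It follows that ergodic-martingale paraproducts converge almost surely for all integrable functions, which solves a problem of Kova\v{c} and Stip\v{c}i\'c. We also construct It\^o c\`adl\`ag rough paths above martingales which run in different coordinates of a product space and need not form a semimartingale in any filtration.
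\end{abstract}

\maketitle

\section{Introduction}

Ergodic-martingale paraproducts were introduced by Kova\v{c} and Stip\v{c}i\'c~\cite{KS20} as bilinear operators which combine ergodic averages with backward martingales. Let $T$ be a measure preserving map of a probability space, let $\G_0\supset\G_1\supset\cdots$ be $\sigma$-algebras whose conditional expectations commute with~$T$, and let $\gamma>1$. The paraproducts are
\begin{equation}\label{eq:paraproduct}
  \Pi_n(f,g):=\sum_{k=0}^{n-1}\big(M_{\lfloor\gamma^k\rfloor}f\big)\big(\E[g\,|\,\G_{k+1}]-\E[g\,|\,\G_k]\big),
  \qquad M_Nf:=\frac1N\sum_{i=0}^{N-1}f\circ T^i .
\end{equation}
In \cite{KS20} this sequence is shown to converge in norm for a restricted range of exponents, and its almost sure convergence is left as an open problem. To our knowledge the problem has remained open even for bounded $f$ and~$g$.

The obstacle is a lack of adaptedness. After transference, \eqref{eq:paraproduct} becomes a sum $\sum_kX_k(Y_{k+1}-Y_k)$ in which $X$ and $Y$ are martingales in two \emph{different} filtrations. Such a sum is not a martingale, so neither Doob's inequality nor the martingale convergence theorem applies. For the dyadic filtrations in the two coordinates of the plane it is the twisted paraproduct, which arose in the work of Demeter and Thiele~\cite{DT10} and was bounded by Kova\v{c}~\cite{Kov12} with values in $L^r$ for $r<2$. Kova\v{c} and \v{S}kreb~\cite{KSk15} treated general filtrations on the two factors of a product space. These results concern a fixed time. If $X$ and $Y$ are martingales in the \emph{same} filtration, much more is known: the iterated sum
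\begin{equation}\label{eq:introduction}
  \A(X,Y)_{s,t}=\sum_{k=s}^{t-1}(X_k-X_s)(Y_{k+1}-Y_k)
\end{equation}
has finite $\rho$-variation for every $\rho>1$, so that $(X,Y)$ lifts to a rough path. We refer to \cite{DMT12,CF19,LP18,KZK19,FZK23} for results of this type.

In Section~\ref{sec:variation} we show that it is enough for the two filtrations to commute. Under this assumption alone, Theorem~\ref{thm:martingales} bounds the $\rho$-variation of \eqref{eq:introduction} for all $\rho>1$ and all finite H\"older exponents, and gives a weak type estimate on $L^1\times L^1$. As a consequence, \eqref{eq:paraproduct} converges almost surely for all $f,g\in L^1$, see Theorem~\ref{thm:ergodic}. A second application is the construction of It\^o c\`adl\`ag rough paths in the non-adapted setting of~\cite{KSk15}, see Proposition~\ref{prop:continuous}.

Our starting point is the idea by which Liu and Pr\"omel~\cite{LP18}, adapting arguments from~\cite{PP16}, lifted semimartingales to rough paths. One freezes the integrand until it has moved by~$\delta$, controls the frozen sum by Young's maximal inequality at the cost of a factor $\delta^{-\varepsilon}$, estimates the error, and chooses $\delta$ last. In \cite{LP18} the error is of order $\delta^{1-\varepsilon}$. For two filtrations it does not tend to zero uniformly, cf.\ Remark~\ref{rem:martingales}. The new observation is that the error can nevertheless be controlled on rare events. The only terms in our estimate which react badly to the rarity of the event carry a factor~$\delta$, and they disappear when $\delta$ is a suitable power of its probability. This gives moments of all orders at a fixed time, and a deterministic criterion (Theorem~\ref{thm:criterion}) turns these moments into variation bounds.

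\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:preliminaries} contains the definitions and an energy estimate for commuting filtrations. Section~\ref{sec:variation} contains the variation estimates and their applications.

\section{Iterated sums and commuting filtrations}\label{sec:preliminaries}

This section collects the elementary properties of iterated sums and proves the one estimate in which the commutation of the filtrations enters, see Proposition~\ref{prop:energy}.
\smallskip

Fix $K\in\N$. Except in Subsection~\ref{subsec:continuous}, $[s,t]$ denotes an interval of integers. For $x\colon[0,K]\to\R$ we write $x_{s,t}:=x_t-x_s$ and $x^*:=\max_k|x_k|$. For a two-parameter function $\Xi$ and $\rho\ge1$ let
\begin{equation*}
  \|\Xi\|_{\rho\var;[s,t]}:=\sup_{s\le t_0<\dots<t_N\le t}\Big(\sum_{i=0}^{N-1}|\Xi_{t_i,t_{i+1}}|^\rho\Big)^{1/\rho},
\end{equation*}
where we omit the interval if it is $[0,K]$. The variation of a sequence is that of its increments. The \emph{iterated sum} of two sequences and its variation are
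\begin{equation*}
  \A(x,y)_{s,t}:=\sum_{s\le l<k<t}x_{l,l+1}\,y_{k,k+1}\quad\text{and}\quad V_\rho(x,y):=\|\A(x,y)\|_{\rho\var}.
\end{equation*}
This agrees with \eqref{eq:introduction}. The quantity $\A(x,y)_{s,t}$ is bilinear, and it vanishes if $t\le s+1$ or if one of the sequences is constant on $[s,t]$. It satisfies Chen's relation
\begin{equation}\label{eq:chen}
  \A(x,y)_{s,t}=\A(x,y)_{s,u}+\A(x,y)_{u,t}+x_{s,u}\,y_{u,t},\qquad s\le u\le t.
\end{equation}
Summing first over $l$ or first over $k$, we find
\begin{equation}\label{eq:one variation}
  |\A(x,y)_{s,t}|\le\min\Big\{\max_{k\in[s,t]}|x_{s,k}|\,\|y\|_{1\var;[s,t]},\ \|x\|_{1\var;[s,t]}\max_{k\in[s,t]}|y_{k,t}|\Big\},
\end{equation}
and hence $V_\rho(x,y)\le2\min\{x^*\|y\|_{1\var},\|x\|_{1\var}\,y^*\}$.

We also need Young's maximal inequality~\cite{You36} with an explicit dependence on the number of points, as in \cite[Lemma~3.2]{LP18}: for $q>2$ and $t_0\le\dots\le t_N$,
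\begin{equation}\label{eq:young}
  \Big|\sum_{i=0}^{N-1}x_{t_0,t_i}\,y_{t_i,t_{i+1}}\Big|\le\frac{q}{q-2}\,N^{1-2/q}\,\|x\|_{q\var}\|y\|_{q\var}.
\end{equation}
Indeed, deleting an interior point $t_i$ changes the sum by $x_{t_{i-1},t_i}y_{t_i,t_{i+1}}$. By the Cauchy-Schwarz inequality, one of these products has modulus at most $(N-1)^{-2/q}\|x\|_{q\var}\|y\|_{q\var}$. Iterating the deletion gives \eqref{eq:young}.
\smallskip

Let $(\Omega,\mathcal{A},\P)$ be a probability space. We write $\E_\F$ for the conditional expectation given~$\F$.

\begin{definition}
  Two $\sigma$-algebras $\F,\G\subset\mathcal{A}$ \emph{commute} if $\E_\F\E_\G=\E_\G\E_\F$. Two filtrations $(\F_k)$ and $(\G_k)$ \emph{commute} if $\F_k$ and $\G_l$ commute for all $k$ and $l$.
\end{definition}

Every filtration commutes with itself. On a product space, filtrations of the form $\F_k=\mathcal{A}^1_k\otimes\mathcal{A}^2$ and $\G_k=\mathcal{A}^1\otimes\mathcal{A}^2_k$ commute by Fubini's theorem. No regularity of the filtrations is assumed anywhere. We abbreviate $R_k:=\E_{\G_k}$.

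\begin{proposition}\label{prop:energy}
  Let $(\F_k)$ and $(\G_k)$ be commuting filtrations. Let $X$ be a bounded $(\F_k)$-martingale, let $Z$ be $(\F_k)$-adapted with $|Z_k|\le\delta$, and let $\Lambda\ge h_0\ge h_1\ge\dots\ge h_K\ge0$ be random variables, where $\delta$ and $\Lambda$ are constants. Then
  \begin{equation*}
    \sum_{k=0}^{K-1}\Big|\E\big[R_{k+1}(h_{k+1}Z_k)\,R_{k+1}(h_{k+1}X_{k,k+1})\big]\Big|\le\delta\,\big(5\Lambda^3\,\E[h_0]\big)^{1/2}\,\|X_{0,K}\|_{L^2}.
  \end{equation*}
\end{proposition}

The proof is a version of the telescoping argument for box norms in \cite{Kov12,KSk15}. To cover arbitrary commuting filtrations we define the box norm through a relatively independent joining, as is done for commuting transformations in~\cite{Hos09}.

\begin{proof}
  \textit{1.} We may assume that $\Omega$ is a standard Borel space. To see this, choose a countable unital $\mathbb{Q}$-algebra $\mathcal{D}$ of bounded measurable functions which contains all $X_k,Z_k,h_k$ and which, with each $\varphi$, contains versions of all $\E_{\F_k}\varphi$ and $\E_{\G_k}\varphi$. Pass to $\R^{\mathcal{D}}$ with the image measure, and replace $\F_k$ and $\G_k$ by the $\sigma$-algebras generated by the $\F_k$-measurable and the $\G_k$-measurable members of $\mathcal{D}$. Conditional expectations of members of $\mathcal{D}$ are unchanged, and $\mathcal{D}$ is dense in the new $L^2$-space. Hence the assumptions and both sides of the claim are preserved.

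  By disintegration, for every $\sigma$-algebra $\G$ there is a probability measure $\mu_\G$ on $\Omega\times\Omega$ with $\int\varphi\otimes\psi\dd\mu_\G=\E[\E_\G\varphi\,\E_\G\psi]$ for bounded $\varphi,\psi$. Both its marginals are~$\P$. Let $P_{\F,\G}$ be the conditional expectation given $\F\otimes\F$ under $\mu_\G$, and set
  \begin{equation*}
    e(\F,\G;h):=\|P_{\F,\G}(h\otimes h)\|_{L^2(\mu_\G)}^2 .
  \end{equation*}
  This quantity increases with $\F$. For $|h|,|h'|\le\Lambda$ we have
  \begin{equation}\label{eq:lipschitz}
    e(\F,\G;h)\le\Lambda^3\,\E|h|\quad\text{and}\quad|e(\F,\G;h)-e(\F,\G;h')|\le4\Lambda^3\,\E|h-h'|,
  \end{equation}
  because the difference equals $\int(h\otimes h-h'\otimes h')\,P_{\F,\G}(h\otimes h+h'\otimes h')\dd\mu_\G$.

  \textit{2.} We claim that $e(\F,\G;h)=e(\G,\F;h)$ if $\F$ and $\G$ commute and $h$ is bounded. If $c$ is bounded and $\F$-measurable, then $\E_\G(hc)$ depends only on $\E_{\F\vee\G}h$. So the same holds for $e(\F,\G;h)$, and likewise for $e(\G,\F;h)$. By \eqref{eq:lipschitz} and approximation, it therefore suffices to consider finite sums $h=\sum_if_ig_i$ with bounded $\F$-measurable $f_i$ and bounded $\G$-measurable~$g_i$.

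  Put $Q:=\E_\F\E_\G=\E_\G\E_\F$. Up to null sets, functions in the range of $Q$ are measurable for both $\F$ and $\G$. Moreover, $Q$ agrees with $\E_\G$ on $\F$-measurable functions and with $\E_\F$ on $\G$-measurable functions. For bounded $\F$-measurable $c,d$ it follows that
  \begin{equation*}
    \int(h\otimes h)(c\otimes d)\dd\mu_\G=\sum_{i,j}\E\big[g_ig_j\,Q(f_ic)\,Q(f_jd)\big]=\sum_{i,j}\E\big[Q(g_ig_j)\,Q(f_ic)\,Q(f_jd)\big].
  \end{equation*}
  This means that $P_{\F,\G}(h\otimes h)=\sum_{i,j}\big(Q(g_ig_j)f_i\big)\otimes f_j$, and therefore
  \begin{equation*}
    e(\F,\G;h)=\sum_{i,j,k,l}\E\big[Q(g_ig_j)\,Q(g_kg_l)\,Q(f_if_k)\,Q(f_jf_l)\big].
  \end{equation*}
  Exchanging the roles of $f$ and $g$ amounts to exchanging the indices $j$ and $k$, which proves the claim.

  \textit{3.} Fix $k$ and work in $L^2(\mu_{\G_{k+1}})$. The $k$-th expectation in the proposition is the inner product of $h_{k+1}\otimes h_{k+1}$ with $Z_k\otimes X_{k,k+1}$. The latter function is $\F_{k+1}\otimes\F_{k+1}$-measurable and has norm at most $\delta\|X_{k,k+1}\|_{L^2}$. It is orthogonal to all $\F_k\otimes\F_k$-measurable functions. Indeed, for bounded $\F_k$-measurable $c,d$ the function $R_{k+1}(Z_kc)$ is $\F_k$-measurable by commutation, so that $\E[R_{k+1}(Z_kc)\,X_{k,k+1}\,d]=0$. Hence the $k$-th summand is at most $\delta\|X_{k,k+1}\|_{L^2}\Delta_k^{1/2}$, where
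  \begin{equation*}
    \Delta_k:=e(\F_{k+1},\G_{k+1};h_{k+1})-e(\F_k,\G_{k+1};h_{k+1})\ge0 .
  \end{equation*}
  By \textit{2.}, monotonicity in the first argument and \eqref{eq:lipschitz},
  \begin{equation*}
    e(\F_k,\G_{k+1};h_{k+1})\ge e(\F_k,\G_k;h_{k+1})\ge e(\F_k,\G_k;h_k)-4\Lambda^3\,\E[h_k-h_{k+1}].
  \end{equation*}
  Telescoping yields $\sum_k\Delta_k\le5\Lambda^3\E[h_0]$, and the Cauchy-Schwarz inequality in $k$ finishes the proof.
\end{proof}

Further conventions: All functions are real-valued. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on the exponents under consideration and on~$\gamma$, but never on $K$, the probability space, the filtrations or the processes. For a martingale $X$ let $S(X):=(\sum_kX_{k,k+1}^2)^{1/2}$. We use the inequalities of Doob, Burkholder and L\'epingle \cite{Bur73,Lep76,PX88} in the form
\begin{equation}\label{eq:classical}
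  \|X^*\|_{L^p}+\|S(X)\|_{L^p}+\big\|\|X\|_{q\var}\big\|_{L^p}\lesssim\|X_K\|_{L^p},\qquad1<p<\infty,\quad q>2,
\end{equation}
together with the corresponding estimates of weak type $(1,1)$. For $2\le p<\infty$ the bound \eqref{eq:classical} also holds for the conditional square function $(\sum_k\E_{\F_k}X_{k,k+1}^2)^{1/2}$, see \cite{Bur73}.

\section{Variation of iterated sums}\label{sec:variation}

We begin with a deterministic criterion which reduces the variation of an iterated sum to its values on a dyadic family of intervals. It is applied to martingales in Subsection~\ref{subsec:martingales}, and the two remaining subsections build on that case.
\smallskip

Let $a,b\colon[0,K]\to[0,1)$ be non-decreasing. For $n\ge0$ an \emph{$n$-cell} is a non-empty set of the form
\begin{equation*}
  \{k\in[0,K]:\lfloor2^na_k\rfloor=i,\ \lfloor2^nb_k\rfloor=j\},\qquad0\le i,j<2^n .
\end{equation*}
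By monotonicity, the $n$-cells are intervals which partition $[0,K]$, there are at most $2^{n+1}$ of them, and each is a union of at most three $(n+1)$-cells. The only $0$-cell is $[0,K]$.

\begin{theorem}\label{thm:criterion}
  Let $q>2$, $0<\theta\le2/q$ and $\Gamma\ge1$. Suppose that $|x_{s,t}|^q\le a_{s,t}$ and $|y_{s,t}|^q\le b_{s,t}$ for all $s\le t$, and that
  \begin{equation}\label{eq:assumption}
    |\A(x,y)_{u,v}|\le\Gamma\,2^{-n\theta}\quad\text{for every $n\ge0$ and every $n$-cell }[u,v].
  \end{equation}
  Then $V_\rho(x,y)\lesssim\Gamma$ for every $\rho>1/\theta$.
\end{theorem}

\begin{proof}
  Write $\A:=\A(x,y)$. Inside an $n$-cell all increments of $x$ and $y$ are at most $2^{-n/q}$ in modulus.

  \textit{1.} Fix $t$ and let $u_n$ be the left endpoint of the $n$-cell containing~$t$. The interval $[u_n,u_{n+1}]$ lies in this cell. It consists of at most two complete $(n+1)$-cells, each followed by a single step, and $\A$ vanishes on single steps. At most four applications of \eqref{eq:chen} therefore give
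  \begin{equation*}
    |\A_{u_n,t}|\le|\A_{u_{n+1},t}|+2\Gamma2^{-(n+1)\theta}+4\cdot2^{-2n/q}\le|\A_{u_{n+1},t}|+6\Gamma2^{-n\theta}.
  \end{equation*}
  For large $n$ the sequence $a$, and hence $x$, is constant on every $n$-cell, so that $\A_{u_n,t}=0$. Summing the geometric series we obtain $|\A_{u_n,t}|\lesssim\Gamma2^{-n\theta}$ for all~$n$. Using \eqref{eq:chen} once more, we see that $|\A_{s,t}|\lesssim\Gamma2^{-n\theta}$ whenever $s\le t$ lie in the same $n$-cell.

  \textit{2.} Let $t_0<\dots<t_N$, and let $n_i$ be the largest $n$ for which $t_i$ and $t_{i+1}$ lie in the same $n$-cell. If there is no largest $n$, then $\A_{t_i,t_{i+1}}=0$. If $n_i=n$, then $t_i$ and $t_{i+1}$ lie in different $(n+1)$-cells, and this happens for at most $2^{n+2}$ indices~$i$. Hence $\sum_i|\A_{t_i,t_{i+1}}|^\rho\lesssim\Gamma^\rho\sum_n2^{n+2}2^{-n\theta\rho}\lesssim\Gamma^\rho$.
\end{proof}

\begin{remark}
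  Theorem~\ref{thm:criterion} takes the place of \cite[Theorem~3.1]{LP18}, and its proof is a standard chaining argument. Condition \eqref{eq:assumption} asks for no cancellation between different cells. This matters because such cancellation can fail for two filtrations.
\end{remark}

\subsection{Martingales in commuting filtrations}\label{subsec:martingales}

Throughout this subsection $(\F_k)_{k\in[0,K]}$ and $(\G_k)_{k\in[0,K]}$ are commuting filtrations, $X$ is an $(\F_k)$-martingale and $Y$ is a $(\G_k)$-martingale.

\begin{theorem}\label{thm:martingales}
  Let $\rho>1$, $1\le p_1,p_2<\infty$ and $1/r=1/p_1+1/p_2$. Then
  \begin{equation}\label{eq:strong}
    \|V_\rho(X,Y)\|_{L^r}\lesssim\|X^*\|_{L^{p_1}}\|Y^*\|_{L^{p_2}}
  \end{equation}
  and
  \begin{equation}\label{eq:weak}
    \P\big(V_\rho(X,Y)>\lambda\big)\lesssim\big(\lambda^{-1}\|X_K\|_{L^1}\|Y_K\|_{L^1}\big)^{1/2},\qquad\lambda>0 .
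  \end{equation}
\end{theorem}

We prepare the proof by two lemmas on bounded martingales. In both of them we assume
\begin{equation}\label{eq:bounded}
  X_0=Y_0=0,\qquad X^*\le1,\qquad Y^*\le1,\qquad\text{and set}\quad\beta:=\E[X_K^2+Y_K^2].
\end{equation}
The first lemma concerns a fixed time and contains the level-crossing argument.

\begin{lemma}\label{lem:fixed time}
  For every $m\ge1$ there is a constant $C_m$ such that \eqref{eq:bounded} implies
  \begin{equation*}
    \P\big(|\A(X,Y)_{0,K}|>C_m\lambda\big)\le\beta\lambda^{-m},\qquad\lambda\ge1 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $I:=\A(X,Y)_{0,K}=\sum_{k<K}X_kY_{k,k+1}$. Let $B$ be an event with $\alpha:=\P(B)>0$, let $h:=\1_B$, and let $L\ge1$ satisfy $\beta\le L\alpha$. We will show that
  \begin{equation}\label{eq:claim}
    |\E[hI]|\le c_m\,\alpha L^{1/m}.
  \end{equation}
  This implies the lemma with $C_m:=2c_m$. Indeed, if one of the events $B=\{\pm I>2c_m\lambda\}$ had probability $\alpha>\beta\lambda^{-m}/2$, then \eqref{eq:claim} with $L=2\lambda^m$ would give $2c_m\lambda\alpha<|\E[hI]|\le2c_m\lambda\alpha$.

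  Choose $q>2$ and $p\in(1,\infty)$ with $2(q-2)+1/p\le1/m$, and set $\delta:=L^{-2}$. Then $\delta^{2-q}L^{1/p}\le L^{1/m}$. Let $W:=\max\{\|X\|_{q\var},\|Y\|_{q\var}\}$. By \eqref{eq:classical} and \eqref{eq:bounded}, every fixed moment of $W$ or $S(Y)$ of order at least $2$ is $\lesssim\beta\le L\alpha$. H\"older's inequality gives
  \begin{equation}\label{eq:W}
    \E[hW^2]+\E[hW^q]\lesssim\alpha^{1-1/p}\beta^{1/p}\le\alpha L^{1/p}.
  \end{equation}

  \textit{1. The frozen sum.} Define $(\F_k)$-stopping times by
  \begin{equation*}
    \tau_0:=0\quad\text{and}\quad\tau_{j+1}:=\inf\{k>\tau_j:|X_{\tau_j,k}|\ge\delta\},
  \end{equation*}
  where $\inf\emptyset=\infty$. Let $X^\delta_k:=X_{\tau_j}$ for $\tau_j\le k<\tau_{j+1}$. Then $Z:=X-X^\delta$ is $(\F_k)$-adapted and $|Z_k|\le\delta$. Every jump of $X^\delta$ has modulus at least~$\delta$. So the number $N$ of these jumps and their total size satisfy
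  \begin{equation}\label{eq:counting}
    N\le\delta^{-q}W^q\quad\text{and}\quad\|X^\delta\|_{1\var}\le\delta^{1-q}W^q .
  \end{equation}
  Young's inequality \eqref{eq:young} holds pathwise, and it yields
  \begin{equation*}
    \Big|\sum_{k<K}X^\delta_kY_{k,k+1}\Big|=\Big|\sum_{j=0}^NX_{\tau_j}Y_{\tau_j,\tau_{j+1}\wedge K}\Big|\lesssim(N+1)^{1-2/q}W^2\le W^2+\delta^{2-q}W^q .
  \end{equation*}
  By \eqref{eq:W}, the contribution of this sum to $\E[hI]$ is $\lesssim\alpha L^{1/m}$.

  \textit{2. The error.} It remains to estimate $J:=\sum_{k<K}\E[hZ_kY_{k,k+1}]$. Set
  \begin{equation*}
    U_k:=R_k(hZ_k),\qquad U'_k:=R_{k+1}(hZ_k),\qquad\kappa_k:=L^{-1}+\max_{l\le k}R_lh,\qquad H:=\max_{l\le K}R_lh .
  \end{equation*}
  Since $Y$ is a $(\G_k)$-martingale, $J=\sum_{k<K}\E[(U'_k-U_k)Y_{k,k+1}]$. Hence $J^2\le\Sigma_1\Sigma_2$ with
  \begin{equation*}
    \Sigma_1:=\sum_{k<K}\E[\kappa_kY_{k,k+1}^2]\quad\text{and}\quad\Sigma_2:=\sum_{k<K}\E\bigg[\frac{(U'_k-U_k)^2}{\kappa_k}\bigg].
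  \end{equation*}
  By the inequalities of H\"older and Doob, with $p':=p/(p-1)$,
  \begin{equation*}
    \Sigma_1\le L^{-1}\beta+\|H\|_{L^{p'}}\|S(Y)^2\|_{L^p}\lesssim\alpha L^{1/p}\le\alpha L^{1/m}.
  \end{equation*}
  Thus \eqref{eq:claim} follows once we show that $\Sigma_2\lesssim\alpha L^{1/m}$.

  \textit{3. The energy.} The weight $\kappa_k$ is $\G_k$-measurable and $R_kU'_k=U_k$. So the $k$-th term of $\Sigma_2$ equals $\E[((U'_k)^2-U_k^2)/\kappa_k]$, and telescoping gives
  \begin{equation}\label{eq:telescoping}
    \Sigma_2\le\E\bigg[\frac{U_K^2}{\kappa_K}+\sum_{k<K}(U'_k)^2\Big(\frac1{\kappa_k}-\frac1{\kappa_{k+1}}\Big)\bigg]+\sum_{k<K}\E\bigg[\frac{(U'_k)^2-U_{k+1}^2}{\kappa_{k+1}}\bigg].
  \end{equation}
  We have $|U_k|,|U'_k|\le\delta H$, the sequence $\kappa$ is non-decreasing, and $1/\kappa_0\le L$. Hence the first expectation in \eqref{eq:telescoping} is at most $\delta^2L\,\E[H^2]\le4\delta^2L\alpha\le4\alpha$. For the last sum we use
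  \begin{equation*}
    (U'_k)^2-U_{k+1}^2\le-2U'_k\,(U_{k+1}-U'_k)=2U'_k\,R_{k+1}(hX^\delta_{k,k+1})-2U'_k\,R_{k+1}(hX_{k,k+1}).
  \end{equation*}
  Since $|U'_k|\le\delta R_{k+1}h\le\delta\kappa_{k+1}$, the terms containing $X^\delta$ contribute at most
  \begin{equation*}
    2\delta\,\E\big[h\|X^\delta\|_{1\var}\big]\le2\delta^{2-q}\,\E[hW^q]\lesssim\alpha L^{1/m},
  \end{equation*}
  by \eqref{eq:counting} and \eqref{eq:W}. For the terms containing $X$ put $h_k:=h\kappa_k^{-1/2}$. This sequence is non-increasing and $h_0\le L^{1/2}h$. As $\kappa_{k+1}$ is $\G_{k+1}$-measurable, Proposition~\ref{prop:energy} with $\Lambda=L^{1/2}$ bounds their contribution by
  \begin{equation*}
    2\sum_{k<K}\Big|\E\big[R_{k+1}(h_{k+1}Z_k)\,R_{k+1}(h_{k+1}X_{k,k+1})\big]\Big|\le2\delta\,(5L^2\alpha)^{1/2}\beta^{1/2}\lesssim\delta L^{3/2}\alpha\le\alpha .
  \end{equation*}
  Altogether $\Sigma_2\lesssim\alpha L^{1/m}$, as required.
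\end{proof}

The cells of Theorem~\ref{thm:criterion} will depend on both martingales, so their endpoints are stopping times for neither filtration. We therefore cut $X$ and $Y$ into pieces separately and apply Lemma~\ref{lem:fixed time} to all pairs of pieces. Moments of arbitrarily high order make this affordable.

\begin{lemma}\label{lem:variation}
  For every $\rho>1$ and $m\ge1$ there is a constant $C$ such that \eqref{eq:bounded} implies
  \begin{equation*}
    \P\big(V_\rho(X,Y)>C\lambda\big)\le C\beta\lambda^{-m},\qquad\lambda\ge1 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Choose $q>2$ and $\theta$ with $1/\rho<\theta<2/q$. Put $\nu:=\lambda^{1/3}$ and divide $X$ and $Y$ by~$\nu$, keeping the number $\beta$ unchanged. Then $\E[X_K^2+Y_K^2]\le\beta$ and $\E[|X_K|^{3m}+|Y_K|^{3m}]\le\beta\lambda^{-m}$. We have to show that $V_\rho(X,Y)\lesssim\nu$ outside an event of probability $\lesssim\beta\lambda^{-m}$. Define the non-decreasing adapted processes
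  \begin{equation*}
    a_k:=\|X\|^q_{q\var;[0,k]}+\sum_{l<k}\E_{\F_l}X_{l,l+1}^2\quad\text{and}\quad b_k:=\|Y\|^q_{q\var;[0,k]}+\sum_{l<k}\E_{\G_l}Y_{l,l+1}^2 .
  \end{equation*}
  They satisfy $|X_{s,t}|^q\le a_{s,t}$ and $|Y_{s,t}|^q\le b_{s,t}$. By \eqref{eq:classical} with $p=3m$ and its conditional version, the event $\{a_K\ge1\}\cup\{b_K\ge1\}$ has probability $\lesssim\beta\lambda^{-m}$. It remains to verify \eqref{eq:assumption}.

  \textit{1. The pieces.} Fix $n\ge0$ and $0\le i<2^n$. Let $\delta:=2^{-n/q}$ and $D:=\{k:\lfloor2^na_k\rfloor=i\}$. This is a random interval, and $\{k\in D\}\in\F_k$. Define an $(\F_k)$-martingale $\bar X=\bar X^{n,i}$ by $\bar X_0:=0$ and
  \begin{equation*}
    \bar X_{k,k+1}:=\1_{\{k\in D\}}\,(\zeta_k-\E_{\F_k}\zeta_k),\qquad\zeta_k:=X_{k,k+1}\1_{\{|X_{k,k+1}|\le\delta\}} .
  \end{equation*}
  Clearly $\E[\bar X_K^2]\le\E[X_K^2]$. Since $X$ is a martingale,
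  \begin{equation*}
    |\E_{\F_k}\zeta_k|=\big|\E_{\F_k}[X_{k,k+1}\1_{\{|X_{k,k+1}|>\delta\}}]\big|\le\delta^{-1}a_{k,k+1}.
  \end{equation*}
  On $D$ the increments of $a$ are smaller than $\delta^q$, and those of $X$ are smaller than~$\delta$ in modulus. In particular, $\zeta_k=X_{k,k+1}$ if $k,k+1\in D$. Consequently,
  \begin{equation}\label{eq:piece}
    \|X-\bar X\|_{1\var;D}\le\delta^{q-1}\le\delta .
  \end{equation}
  The process $\bar X$ vanishes up to time $\min D$ and is bounded by $2\delta$ on~$D$. It then makes at most one more step, of size at most $2\delta$, and stays constant afterwards. Thus $\bar X^*\le4\delta$. In the same way we define $(\G_k)$-martingales $\bar Y=\bar Y^{n,j}$ from $Y$ and $D':=\{k:\lfloor2^nb_k\rfloor=j\}$.

  \textit{2. Comparison on a cell.} Suppose that $D\cap D'=[u,v]$ is non-empty. By bilinearity, \eqref{eq:one variation} and \eqref{eq:piece},
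  \begin{equation*}
    |\A(X,Y)_{u,v}-\A(\bar X,\bar Y)_{u,v}|\le|\A(X-\bar X,Y)_{u,v}|+|\A(\bar X,Y-\bar Y)_{u,v}|\le3\delta^2 .
  \end{equation*}
  Let $v':=(v+1)\wedge K$. On each of the intervals $[0,u]$ and $[v',K]$ one of $\bar X,\bar Y$ is constant. So $\A(\bar X,\bar Y)$ vanishes on $[0,u]$, $[v,v']$ and $[v',K]$. Three applications of \eqref{eq:chen} give
  \begin{equation}\label{eq:cell}
    |\A(X,Y)_{u,v}|\le|\A(\bar X^{n,i},\bar Y^{n,j})_{0,K}|+C'2^{-2n/q}
  \end{equation}
  with an absolute constant $C'$.

  \textit{3. The union bound.} Take $m'\ge3m$ with $m'(2/q-\theta)>3$. The martingales $\bar X/(4\delta)$ and $\bar Y/(4\delta)$ satisfy \eqref{eq:bounded}, and their second moments add up to at most $2^n\beta$. Lemma~\ref{lem:fixed time} at the level $\nu2^{n(2/q-\theta)}$ yields
  \begin{equation*}
    \P\big(|\A(\bar X^{n,i},\bar Y^{n,j})_{0,K}|>16C_{m'}\nu2^{-n\theta}\big)\le2^n\beta\,\nu^{-m'}2^{-nm'(2/q-\theta)} .
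  \end{equation*}
  The sum of these probabilities over the $4^n$ pairs $(i,j)$ and over $n\ge0$ is $\lesssim\beta\lambda^{-m}$. Outside all the exceptional events, \eqref{eq:cell} shows that \eqref{eq:assumption} holds with $\Gamma\lesssim\nu$, and Theorem~\ref{thm:criterion} applies.
\end{proof}

The passage to unbounded martingales uses the classical decompositions of Davis~\cite{Dav70} and Gundy~\cite{Gun68} and the atomic decomposition, cf.~\cite{Her74}. Each of them involves only one filtration at a time.

\begin{proof}[Proof of Theorem~\ref{thm:martingales}]
  As $V_\rho$ depends only on increments, we may assume $X_0=Y_0=0$.

  \textit{1.} To prove \eqref{eq:strong}, normalize $\|X^*\|_{L^{p_1}}=\|Y^*\|_{L^{p_2}}=1$. The Davis decomposition (see also \cite{Bur73}) writes $X=X'+X''$ with martingales starting at $0$ such that
  \begin{equation*}
    |X'_{k,k+1}|\le8\max_{l\le k}|X_l|\quad\text{and}\quad\big\|\|X''\|_{1\var}\big\|_{L^{p_1}}\lesssim1 .
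  \end{equation*}
  Decompose $Y=Y'+Y''$ likewise. By \eqref{eq:one variation} and H\"older's inequality, $V_\rho(X'',Y)$ and $V_\rho(X',Y'')$ are bounded in $L^r$. It remains to treat $V_\rho(X',Y')$.

  The process $\xi_k:=\max_{l\le k}|X'_l|+8\max_{l\le k}|X_l|$ is adapted and non-decreasing, it dominates $|X'_{k+1}|$, and $\xi:=\xi_K$ satisfies $\E[\xi^{p_1}]\lesssim1$. For $i\in\Z$ let
  \begin{equation*}
    \sigma_i:=\inf\{k:\xi_k>2^i\}\wedge K\quad\text{and}\quad X^i_k:=X'_{k\wedge\sigma_{i+1}}-X'_{k\wedge\sigma_i}.
  \end{equation*}
  Then $X'=\sum_iX^i$, and the martingale $X^i$ is bounded by $2^{i+2}$ and vanishes outside $\{\xi>2^i\}$. In the same way we obtain $Y'=\sum_jY^j$ and a random variable $\eta$ with $\E[\eta^{p_2}]\lesssim1$. Fix $m>2\max\{p_1,p_2\}$. By Lemma~\ref{lem:variation},
  \begin{equation}\label{eq:atoms}
    \P\big(V_\rho(X^i,Y^j)>16C\,2^{i+j}\lambda\big)\lesssim\lambda^{-m}\big(\P(\xi>2^i)+\P(\eta>2^j)\big),\qquad\lambda\ge1 .
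  \end{equation}

  Let $u>0$, $u_1:=u^{1/p_1}$ and $u_2:=u^{1/p_2}$. On $\{\xi\le u_1,\ \eta\le u_2\}$ only the pairs with $2^i\le u_1$ and $2^j\le u_2$ contribute. For these pairs we use \eqref{eq:atoms} with $\lambda_{ij}:=(u_1u_2\,2^{-i-j})^{1/2}\ge1$. Since $\sum_{i,j}2^{i+j}\lambda_{ij}\lesssim u_1u_2=u^{1/r}$, there is a constant $C''$ with
  \begin{align*}
    \P\big(V_\rho(X',Y')>C''u^{1/r}\big)\lesssim{}&\P(\xi>u_1)+\sum_{2^i\le u_1}\Big(\frac{2^i}{u_1}\Big)^{m/2}\P(\xi>2^i)\\
    &+\P(\eta>u_2)+\sum_{2^j\le u_2}\Big(\frac{2^j}{u_2}\Big)^{m/2}\P(\eta>2^j).
  \end{align*}
  We integrate over $u\in(0,\infty)$. By the choice of $m$, the first line contributes $\lesssim\E[\xi^{p_1}]+\sum_i2^{ip_1}\P(\xi>2^i)\lesssim1$, and so does the second. Hence $\E[V_\rho(X',Y')^r]\lesssim1$.

  \textit{2.} To prove \eqref{eq:weak}, normalize $\|X_K\|_{L^1}=\|Y_K\|_{L^1}=1$ and let $u>0$. The Gundy decomposition writes $X=X^g+X^b+X^v$ with martingales starting at $0$ such that
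  \begin{equation*}
    (X^g)^*\lesssim u,\qquad\E|X^g_K|\lesssim1,\qquad\P\big((X^b)^*>0\big)\lesssim u^{-1},\qquad\E\|X^v\|_{1\var}\lesssim1 .
  \end{equation*}
  Decompose $Y$ likewise. Outside an event of probability $\lesssim u^{-1}$, the processes $X^b,Y^b$ vanish and $X^v,Y^v$ have $1$-variation at most~$u$. There \eqref{eq:one variation} gives $V_\rho(X,Y)\lesssim V_\rho(X^g,Y^g)+u^2$. After division by a multiple of $u$, the pair $(X^g,Y^g)$ satisfies \eqref{eq:bounded} with $\beta\lesssim u^{-1}$. By Lemma~\ref{lem:variation} with $\lambda=1$, we have $V_\rho(X^g,Y^g)\lesssim u^2$ outside an event of probability $\lesssim u^{-1}$. This proves \eqref{eq:weak}.
\end{proof}

\begin{remark}\label{rem:martingales}~
  \begin{enumerate}
    \item For $\F_k=\G_k$, estimates of the form \eqref{eq:strong} are due to Chevyrev and Friz~\cite{CF19} and to Kova\v{c} and Zorin-Kranich~\cite{KZK19}. For two filtrations, the estimates in \cite{Kov12,KSk15} concern the sum at a fixed time.
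    \item The restriction $\rho>1$ is necessary. Indeed, $2V_1(X,X)\ge\|X\|_{2\var}^2-S(X)^2$, and the $2$-variation of rescaled simple random walks is not bounded in probability. The exponents $p_1=\infty$ and $p_2=\infty$ are ruled out by \cite[Theorem~1(c)]{Kov12}.
    \item The error in Lemma~\ref{lem:fixed time} need not be small. Let $(\varepsilon_k)$ and $(\varepsilon'_k)$ be independent random signs on the two factors of a product space, with the filtrations described in Section~\ref{sec:preliminaries}. Put $X_k:=K^{-1/2}\sum_{l=1}^k\varepsilon_l\varepsilon'_{l+1}$, $Y_0:=0$ and $Y_{k+1}:=X_k$. Then $X$ is an $(\F_k)$-martingale and its delayed copy $Y$ is a $(\G_k)$-martingale. We have $Z_k=Z_{k-1}+Y_{k,k+1}$ except at the times $\tau_j$, whose expected number is at most~$\delta^{-2}$. Hence $\E\sum_kZ_kY_{k,k+1}\to1$ as $K\to\infty$, for every fixed $\delta>0$. So the convergence rate required in \cite[Theorem~3.1]{LP18} cannot hold with uniform constants.
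  \end{enumerate}
\end{remark}

\subsection{Ergodic-martingale paraproducts}

Let $T\colon\Omega\to\Omega$ be measure preserving, not necessarily invertible or ergodic. Let $\G_0\supset\G_1\supset\cdots$ be sub-$\sigma$-algebras of $\mathcal{A}$ such that
\begin{equation}\label{eq:commutation}
  \E_{\G_n}(g\circ T)=(\E_{\G_n}g)\circ T\quad\text{for all }g\in L^1\text{ and }n\ge0 .
\end{equation}
Fix $\gamma>1$ and put $N_n:=\lfloor\gamma^n\rfloor$. For $f,g\in L^1$ we set $x_n:=M_{N_n}f$ and $y_n:=\E_{\G_n}g$, so that $\Pi_n(f,g)=\sum_{k<n}x_ky_{k,k+1}$. In the next theorem, variations are taken over all $n\ge0$.

\begin{theorem}\label{thm:ergodic}
  For all $f,g\in L^1$ the sequence $(\Pi_n(f,g))_{n\ge0}$ converges almost surely. If $f\in L^{p_1}$ and $g\in L^{p_2}$ with $1<p_1,p_2<\infty$, then it also converges in $L^r$, where $1/r=1/p_1+1/p_2$. More precisely, for every $\rho>1$ and $\lambda>0$,
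  \begin{equation}\label{eq:ergodic}
    \|V_\rho(x,y)\|_{L^r}\lesssim\|f\|_{L^{p_1}}\|g\|_{L^{p_2}}\quad\text{and}\quad\P\big(V_\rho(x,y)>\lambda\big)\lesssim\big(\lambda^{-1}\|f\|_{L^1}\|g\|_{L^1}\big)^{1/2},
  \end{equation}
  and $(\Pi_n(f,g))_{n\ge0}$ has almost surely finite $q$-variation for every $q>2$.
\end{theorem}

As in \cite{KS20}, we combine Calder\'on's transference~\cite{Cal68} with a square function estimate of Jones, Kaufman, Rosenblatt and Wierdl \cite{JKRW98}, see also \cite{JRW03}. For $\varphi\colon\Z\to\R$ let $m_N\varphi(j):=N^{-1}\sum_{i=0}^{N-1}\varphi(j+i)$, and let $D_l\varphi(j)$ be the mean of $\varphi$ over the dyadic block of length $2^l$ containing~$j$. If $2^l\le n_l<2^{l+1}$ for all $l\ge0$, then
\begin{equation}\label{eq:square function}
  \varphi\mapsto\Big(\sum_{l\ge0}|m_{n_l}\varphi-D_l\varphi|^2\Big)^{1/2}
\end{equation}
is bounded on $\ell^p(\Z)$ for $1<p<\infty$ and is of weak type $(1,1)$, uniformly in $(n_l)$.

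\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
  \textit{1.} By monotone convergence it suffices to prove \eqref{eq:ergodic} on $[0,K]$ with constants independent of~$K$. Let $J\ge2N_K$ be a power of $2$, and equip $\Omega':=[0,J-1]\times\Omega$ with the product of the uniform distribution and~$\P$. Put $l_n:=\lfloor\log_2N_n\rfloor$ and $\varphi_\omega(j):=f(T^j\omega)\1_{[0,J-1]}(j)$, and define on $\Omega'$
  \begin{equation*}
    X_n(j,\omega):=D_{l_n}\varphi_\omega(j),\qquad Y_n(j,\omega):=y_n(T^j\omega),\qquad w_n(j,\omega):=m_{N_n}\varphi_\omega(j)-X_n(j,\omega).
  \end{equation*}
  For $j<J/2$ and $n\le K$ we have $x_n(T^j\omega)=X_n(j,\omega)+w_n(j,\omega)$, and thus
  \begin{equation}\label{eq:transference}
    V_\rho(x,y)(T^j\omega)\le V_\rho(X,Y)(j,\omega)+V_\rho(w,Y)(j,\omega).
  \end{equation}
  For every $j$ the left-hand side has the law of $V_\rho(x,y)$, and the event $\{j<J/2\}$ has probability $1/2$. It therefore suffices to prove the bounds \eqref{eq:ergodic} on $\Omega'$ for the two terms on the right.

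  \textit{2.} The process $X$ is a backward martingale in the first coordinate. By \eqref{eq:commutation}, $Y_n(j,\cdot)=\E_{\G_n}(g\circ T^j)$, so $Y$ is a backward martingale in the second coordinate. The reversed processes $\hat X_n:=X_{K-n}$ and $\hat Y_n:=Y_{K-n}$ are thus martingales in commuting filtrations. For all $p\ge1$ their terminal values satisfy $\|\hat X_K\|_{L^p}\le\|f\|_{L^p}$ and $\|\hat Y_K\|_{L^p}\le\|g\|_{L^p}$. The definition of the iterated sum gives $\A(X,Y)_{s,t}=\A(\hat Y,\hat X)_{K-t,K-s}$. Hence $V_\rho(X,Y)=V_\rho(\hat Y,\hat X)$, and the required bounds follow from Theorem~\ref{thm:martingales} and Doob's inequality.

  \textit{3.} Since $\A(w,Y)_{s,t}=\sum_{k=s}^{t-1}w_kY_{k,k+1}-w_sY_{s,t}$, the Cauchy-Schwarz inequality yields
  \begin{equation*}
    V_\rho(w,Y)\le\|w\|_{\ell^2}\big(S(Y)+\|Y\|_{2\rho\var}\big).
  \end{equation*}
  Each value of $l_n$ is attained at most $1+1/\log_2\gamma$ times. So $\|w\|_{\ell^2}$ is dominated by a bounded number of square functions \eqref{eq:square function} of $\varphi_\omega$. Integrating over $\omega$, we see that $\|w\|_{\ell^2}$ has $L^{p_1}(\Omega')$-norm $\lesssim\|f\|_{L^{p_1}}$ and weak $L^1(\Omega')$-norm $\lesssim\|f\|_{L^1}$. By \eqref{eq:classical}, the second factor obeys the analogous bounds in terms of~$g$. H\"older's inequality, respectively its version for weak norms, completes the proof of \eqref{eq:ergodic}.

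  \textit{4.} We have $\Pi_t(f,g)-\Pi_s(f,g)=\A(x,y)_{s,t}+x_sy_{s,t}$. For $q>2$ this implies
  \begin{equation*}
    \|\Pi(f,g)\|_{q\var}\le V_q(x,y)+\sup_n|x_n|\,\|y\|_{q\var}.
  \end{equation*}
  By \eqref{eq:ergodic}, the maximal ergodic theorem and L\'epingle's inequality, the right-hand side is almost surely finite for $f,g\in L^1$, and it lies in $L^r$ for $f\in L^{p_1}$ and $g\in L^{p_2}$. A sequence of finite $q$-variation converges. As $\Pi_0(f,g)=0$, convergence in $L^r$ follows by dominated convergence.
\end{proof}

\begin{remark}
  Summation by parts gives $\sum_{k<n}x_{k,k+1}\,y_{k+1}=x_ny_n-x_0y_0-\Pi_n(f,g)$. Hence the companion paraproduct, in which the ergodic averages are differenced, also converges almost surely for all $f,g\in L^1$.
\end{remark}

\subsection{Non-adapted It\^o integrals}\label{subsec:continuous}

We now pass to the continuous time interval $[0,1]$. Let $\Omega=\Omega_1\times\dots\times\Omega_d$ be a product of probability spaces $(\Omega_i,\mathcal{A}^i,\P_i)$, each carrying a filtration $(\mathcal{A}^i_t)$ which satisfies the usual conditions. Set
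\begin{equation*}
  \F^i_t:=\mathcal{A}^1\otimes\dots\otimes\mathcal{A}^i_t\otimes\dots\otimes\mathcal{A}^d .
\end{equation*}
Let $X=(X^1,\dots,X^d)$ be a c\`adl\`ag process with $X^i_1\in L^1$ and $X^i_t=\E_{\F^i_t}X^i_1$ almost surely for all $i$ and~$t$. Thus $X^i$ is a martingale in the $i$-th coordinate and may depend on the entire future of the other coordinates. For a deterministic partition $\mathcal{P}$ of $[0,1]$ we consider the left-point sums
\begin{equation*}
  I^{\mathcal{P}}_t(X^i,X^j):=\sum_{[u,v]\in\mathcal{P}}X^i_u\,X^j_{u\wedge t,v\wedge t}.
\end{equation*}
Following \cite{FS17}, a \emph{c\`adl\`ag $p$-rough path} with $p\in(2,3)$ is a pair $(X,\mathbb{X})$ such that Chen's relation holds, $t\mapsto(X_t,\mathbb{X}_{0,t})$ is c\`adl\`ag, and $\|X\|_{p\var}+\|\mathbb{X}\|_{p/2\var}<\infty$.

\begin{proposition}\label{prop:continuous}
  As the mesh of $\mathcal{P}$ tends to zero, $I^{\mathcal{P}}(X^i,X^j)$ converges uniformly in probability to a c\`adl\`ag process $I^{ij}$. With $\mathbb{X}^{ij}_{s,t}:=I^{ij}_{s,t}-X^i_sX^j_{s,t}$, the pair $(X,\mathbb{X})$ is almost surely a c\`adl\`ag $p$-rough path for every $p\in(2,3)$.
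\end{proposition}

\begin{proof}
  The filtrations $(\F^i_t)$ and $(\F^j_t)$ commute for all $i,j$. Let $\A^{\mathcal{P}}$ be the iterated sum of $X^i$ and $X^j$ sampled along~$\mathcal{P}$. Then
  \begin{equation*}
    \sup_t|I^{\mathcal{P}}_t(X^i,X^j)|\le\|\A^{\mathcal{P}}\|_{2\var}+4\sup_t|X^i_t|\,\sup_t|X^j_t| .
  \end{equation*}
  By \eqref{eq:weak} and Doob's inequality, uniformly in $\mathcal{P}$,
  \begin{equation*}
    \P\Big(\sup_t|I^{\mathcal{P}}_t(X^i,X^j)|>\lambda\Big)\lesssim\big(\lambda^{-1}\|X^i_1\|_{L^1}\|X^j_1\|_{L^1}\big)^{1/2}.
  \end{equation*}
  By bilinearity and density in $L^1$, it is therefore enough to prove convergence when both terminal values are products of bounded functions of the single coordinates. In that case $X^i=\xi M$ and $X^j=\eta N$, where $\xi,\eta$ are bounded random variables and $M,N$ are c\`adl\`ag martingales for the filtration $(\mathcal{A}^1_t\otimes\dots\otimes\mathcal{A}^d_t)$. Then $I^{\mathcal{P}}(X^i,X^j)=\xi\eta\,I^{\mathcal{P}}(M,N)$, which converges by \cite[Theorem~II.21]{Pro04}.

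  The limit is c\`adl\`ag, Chen's relation is immediate, and $\|X\|_{p\var}<\infty$ by L\'epingle's inequality. Let $D\subset[0,1]$ be a finite set containing $0$ and~$1$. Along partitions which contain $D$ and whose mesh tends to zero, $\A^{\mathcal{P}}_{s,t}\to\mathbb{X}^{ij}_{s,t}$ in probability for all $s\le t$ in~$D$. Hence the $p/2$-variation of $\mathbb{X}^{ij}$ over $D$ satisfies the bound \eqref{eq:weak}. Letting $D$ increase to a dense set and using right-continuity, we conclude that $\|\mathbb{X}^{ij}\|_{p/2\var}<\infty$ almost surely.
\end{proof}

\begin{remark}~
  \begin{enumerate}
    \item For $d=2$, norm estimates for such non-adapted integrals were obtained in~\cite{KSk15}. Proposition~\ref{prop:continuous} makes the pathwise theory of rough integrals and differential equations from \cite{FS17,FZ18} available for~$X$.
    \item The lifts of semimartingales in \cite{CF19,LP18} do not cover this situation. Let $W^i$ be a Brownian motion on $\Omega_i$ for $i=1,2$, and let $\phi\colon C([0,1])\to[1,2]$ be a Borel injection. Put $X:=(\phi(W^2)W^1,\phi(W^1)W^2)$. The quadratic variation of $X$ on any interval $[0,t]$ with $t>0$ determines the whole trajectory of~$X$, which has infinite variation on every interval. So $X$ is not a semimartingale in any filtration.
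    \item The product structure is used only for the density argument. We do not prove convergence of the Riemann sums for general commuting filtrations in continuous time.
  \end{enumerate}
\end{remark}

\end{document}
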